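\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\ep{\varepsilon}
\def\lev{{\rm cr}}

\begin{document}
\title{Minimax levels and torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the minimax levels of length on the loop space of a Riemannian sphere $S^n$ depend on the coefficients, and we answer two questions of N. Hingston. For every $n\geq 3$ there is a metric for which a multiple of an integral homology class has lower level than the class itself. For every $n\geq 5$ there is a metric whose global mean frequency depends on the field. The mean frequencies over finitely many prime fields can even be prescribed, provided their ratios are less than $(n-4)/8$. This is the right order of magnitude: for every metric the ratios are at most $40(n-1)$.
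\end{abstract}

\maketitle

\section{Introduction}

Let $g$ be a Riemannian metric on $S^n$, $n\geq 3$. Let $\Lambda$ be the space of closed curves of class $H^1$ and let $\Lambda^T$ consist of those of length less than $T$.

The {\it minimax level} of a class $X\in H_*(\Lambda,G)$ is
\[\lev(X)=\inf\{T:\ X \mbox{ lies in the image of } H_*(\Lambda^T,G)\}.\]
Positive levels are lengths of closed geodesics. Write $k_p$ for the prime field of characteristic $p$, so that $k_0=\Q$. By the Resonance Theorem of N. Hingston and H.-B. Rademacher \cite{HR}, the limit
\[\alpha_p(g)=\lim_{\deg X\to\infty}\frac{\deg X}{\lev(X)},\]
taken over all nonzero homogeneous $X\in H_*(\Lambda,k_p)$, exists. It is called the {\it global mean frequency} of $g$.

Our purpose is to answer two questions of Hingston, recorded in the problem list of K. Burns and V. Matveev \cite[Section 3.2]{BM}. Can an integral class satisfy $0<\lev(mX)<\lev(X)$ for some positive integer $m$? Does $\alpha_p(g)$ really depend on $p$?

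On the 2-sphere, G. Chambers and Y. Liokumovich \cite{CL} gave a negative answer to the first question for odd multiples of the class of a sweepout. Y. Kawamoto and E. Shelukhin \cite{KS} settled a symplectic version, in which minimax levels are replaced by Hamiltonian spectral invariants. To our knowledge both Riemannian questions have remained open for all $n\geq 3$. There is a classical analogue for area. L.C. Young \cite{Y1} found curves whose double bounds less than twice the area bounded by the curve, and R. Young \cite{Y2} proved that the gain is at most a constant factor.

Our upper bound on the ratios of mean frequencies adapts a lemma of G.P. Paternain and J. Petean \cite{PP}. Extending a theorem of M. Gromov \cite{G}, they consider a map $f:K\to M$ from a finite simply connected complex. They show that the classes of degree $i$ in the image of $H_*(\Omega(f),k_p)$ are carried by loops of length at most $Ci$, where $C$ depends only on $K$ and on the Lipschitz constant of $f$. They use this to obtain positive topological entropy. Our examples can be described in similar terms, since {\it the image depends on $p$}: a map to $S^n$ can see all of the loop space homology over one field, and nothing in positive degrees over another. We look for metrics in which such a map is short while every map of degree one is long.

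For spheres it is enough to let $K$ be a suspension. Fix $o\in S^n$ and let $\Omega$ and $\Omega^T$ be the spaces of loops based at $o$. A map from a finite connected complex $L$ to $\Omega$ defines a map $f:\Sigma L\to S^n$. We call it a {\it $k_p$-sweepout} if $f$ is nonzero on $H_n(\cdot\,,k_p)$; in this case $H_*(\Omega(f),k_p)$ is onto. Let $w_p=w_p(g)$ be the infimum of those $T$ for which there is a $k_p$-sweepout $L\to\Omega^T$. We show:

\medskip

\noindent{\bf Sweepout Lemma.} {\it For every Riemannian metric on $S^n$, $n\geq 3$, and every $p$, prime or zero:
\begin{enumerate}
\item $n-1\leq \alpha_p\,w_p\leq 2(n-1)$;
\item every class in $H_i(\Omega,G)$, for any coefficient group $G$, is carried by loops of length at most $20\,i\,w$, whenever $w>w_p$.
\end{enumerate}}

\medskip

Thus the bound obtained from an auxiliary complex is optimal up to a factor of two. In the second item one cannot replace $w_p$ by a multiple of the diameter in general; see \cite{FK} for the 2-sphere. As a consequence we have:

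\medskip

\noindent{\bf Corollary.} {\it For every Riemannian metric on $S^n$, $n\geq 3$, and all $p$ and $q$, we have $\alpha_p\leq 40(n-1)\,\alpha_q$.}

\medskip

Indeed, the second item gives $w_q\leq 20(n-1)w_p$, and the first converts this into the stated inequality.

Our first theorem says that the mean frequencies can nevertheless differ.

\medskip

\noindent{\bf Theorem A.} {\it For every $n\geq 5$ there is a Riemannian metric on $S^n$ with $\alpha_2<\alpha_0$.}

\medskip

Up to an absolute constant, the Corollary is the only restriction on any finite set of mean frequencies:

\medskip

\noindent{\bf Theorem B.} {\it Let $p_1,\dots,p_r$ be distinct, each prime or zero. Let $a_1,\dots,a_r$ be positive numbers with
\[\frac{\max a_i}{\min a_i}<\frac{n-4}{8}.\]
Then there is a Riemannian metric on $S^n$ with $\alpha_{p_i}=a_i$ for all $i$.}

\medskip

Finally, we answer the first question in every dimension $n\geq 3$, using the class of lowest positive degree. In contrast with the Corollary, for $n\geq 4$ the ratio has no bound at all.

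\medskip

\noindent{\bf Theorem C.} {\it Let $X$ generate $H_{n-1}(\Lambda,\Z)\cong\Z$ and let $\ep>0$.
\begin{enumerate}
\item If $n=3$, there is a metric with $0<\lev(2X)<(\frac12+\ep)\,\lev(X)$.
\item If $n\geq 4$, there is a metric with $0<\lev(4X)<\ep\,\lev(X)$.
\end{enumerate}}

\medskip

Levels and mean frequencies are continuous for the $C^0$ topology on metrics, so Theorems A and C hold on open sets of metrics. Our method leaves the following case undecided.

\medskip

\noindent{\bf Question.} {\it Can the global mean frequency depend on the field on $S^3$ or $S^4$?}

\section{Proof of the Sweepout Lemma}

We write $\ell$ for length, $*$ for concatenation and $\bar\gamma$ for the reverse of $\gamma$. The constant loop is denoted by $o$. Recall that $H_*(\Omega,k_p)=k_p[u]$ with $\deg u=n-1$. Let $c(j)$ be the minimax level of $u^j$ in $\Omega$. Then $c(0)=0$, $c(1)=w_p$, and concatenation gives $c(j)\leq jw_p$.

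The next inequality comes from the loop coproduct of M. Goresky and Hingston \cite{GH}. We include a proof.

\begin{Lemma}\label{cop}
$c(i+j+1)\geq c(i)+c(j)$. In particular $c(2j)\geq jw_p$.
\end{Lemma}

\begin{proof}
Let $\ep$ be less than the injectivity radius. Take an open ball $D$ with centre $z$, contained in the $\ep$-ball about $o$ and not containing $o$. Let $O$ be the set of $(\gamma,s)\in\Omega\times[0,1]$ with $\gamma(s)\in D$. Cutting $\gamma$ at $s$ and closing both pieces with the short geodesic to $o$ defines a map $O\to\Omega\times\Omega$.

Given $Y\in H_*(\Omega)$, cap $Y\times[0,1]$ with the pull-back of the generator of $H^n(D,D-z)$, and push the result forward by this map. We obtain $\Delta Y\in H_*(\Omega\times\Omega)$. By naturality, if $Y$ comes from $\Omega^T$, then $\Delta Y$ is carried by pairs of total length less than $T+2\ep$.

Represent $u$ by a map $S^{n-1}\to\Omega$ whose ev\-al\-u\-a\-tion meets $z$ once, transversally. Then $u^m$ is represented by $(S^{n-1})^m$. The preimage of $z$ consists of $m$ copies of $(S^{n-1})^{m-1}$, one for each factor, and therefore
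\[\Delta u^m=\sum_{i+j=m-1}\pm\, u^i\times u^j.\]
The cohomology class dual to $u^i$ vanishes on the open set $\Omega^{c(i)}$. Hence the class dual to $u^i\times u^j$ vanishes on
$(\Omega^{c(i)}\times\Omega)\cup(\Omega\times\Omega^{c(j)})$,
which contains all pairs of total length less than $c(i)+c(j)$. Letting $\ep\to 0$ proves the lemma.
\end{proof}

Let $\rho$ be the greatest distance from $o$. We write $a\sim_T b$ if the loops $a$ and $b$ lie in the same path component of $\Omega^T$. We now make the constant in \cite[Lemma 2.1]{PP} explicit. Estimates of this type were first obtained by A. Nabutovsky and R. Rotman \cite{NR}.

\begin{Lemma}\label{gromov}
Let $2\rho<w\leq R$ and suppose that $\gamma\sim_R o$ for all $\gamma\in\Omega^w$. Then every class in $H_i(\Omega,G)$ is carried by loops of length at most $2iR$.
\end{Lemma}

\begin{proof}
Choose $\ep$ with $2\rho+3\ep<w$. Take a smooth triangulation which has $o$ as a vertex and in which all linear segments are shorter than $\ep$. Let $E$ be the polyhedron of pairs $(x,y)$ lying in a common simplex.

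The proof of \cite[Lemma 2.1]{PP} shows that a class of degree $i$ is carried, for some $m$, by those polygonal loops $o=x_0,x_1,\dots,x_m=o$ with $(x_j,x_{j+1})\in E$ in which at most $i$ of the $x_j$ are not vertices. (Simplicial approximation moves the class into the complex of all polygonal loops, whose cells are products of simplices. Cellular approximation then moves it into the $i$-skeleton.)

Choose paths $\tau_x$ starting at $x$, depending continuously on $x\in S^n$ and of length at most $\rho+\ep$, such that $\tau_o$ is constant and $\tau_x$ ends at $o$ for all $x$ near a vertex. To do so, take disjoint small balls about the vertices. From a point of such a ball, go to its centre and then to $o$ along a fixed minimizing geodesic, and truncate this path by means of a bump function. For $(x,y)\in E$ set
\[\beta(x,y)=\bar\tau_x*[x,y]*\tau_y.\]
Replacing each segment $[x_j,x_{j+1}]$ by $\beta(x_j,x_{j+1})$ does not change the homology class, as one sees by shrinking the $\tau_x$.

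Near each of the finitely many pairs of vertices $(v,v')\in E$, the map $\beta$ takes values in $\Omega^w$. By hypothesis and homotopy extension, we can deform it there, within $\Omega^R$, until $\beta(v,v')=o$. Each loop of the resulting cycle has at most $2i$ nonconstant pieces, all shorter than $R$.
\end{proof}

The next two lemmas show that a sweepout over any one field gives the hypothesis of Lemma \ref{gromov}.

\begin{Lemma}\label{short}
Let $w>w_p$. Then $2\rho<w$, and for every $\gamma\in\Omega$ there is $\gamma'\in\Omega^{2w}$ with $\gamma\sim_{\ell(\gamma)+2w}\gamma'$.
\end{Lemma}

\begin{proof}
For small $\ep$, take a $k_p$-sweepout by loops shorter than $w-\ep$, and let $F:L\times[0,1]\to S^n$ be its evaluation. Since $F$ is onto, $2\rho<w$.

As $n\geq 3$, there is a smooth embedded arc $c:[0,1]\to S^n-o$ with $d(c(t),\gamma(t))<\ep$. Extend its parameter to a continuous function $t:V\to[0,1]$ on a neighbourhood $V\subset S^n-o$ of $c$, so small that $d(x,\gamma(t(x)))<\ep$ on $V$.

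By excision, the map
\[H_n(F^{-1}(V),F^{-1}(V-c))\to H_n(S^n,S^n-c)\cong k_p\]
is nonzero. So it is nonzero on the summand given by some path component $W$ of $F^{-1}(V)$. The group on the right maps isomorphically to $H_n(S^n,S^n-x)$ for each $x\in c$, and hence $F(W)$ contains all of $c$.

To $(z,s)\in W$, with $x=F(z,s)$, associate the loop which follows $F(z,\cdot)$ up to time $s$, then the short geodesic to $\gamma(t(x))$, and then the rest of $\gamma$. These loops form a connected family of length less than $\ell(\gamma)+w$. Up to parametrization, a point over $c(0)$ gives a loop $a*\gamma$ and a point over $c(1)$ gives a loop $b$, where $a,b\in\Omega^w$. Consequently $\gamma$, $\bar a*a*\gamma$ and $\gamma'=\bar a*b$ lie in one component of $\Omega^{\ell(\gamma)+2w}$.
\end{proof}

\begin{Lemma}\label{fill}
If $w>w_p$, then $\gamma\sim_{10w}o$ for all $\gamma\in\Omega^w$.
\end{Lemma}

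\begin{proof}
Regard $S=\Omega^{2w}$ as a set. By Lemma \ref{short}, for $a,b\in S$ we can choose $a\cdot b\in S$ with $a\cdot b\sim_{6w}a*b$. For $a,b,c,d\in S$, comparing with $a*b*c$ shows that
\begin{equation}\label{assoc}
b*c\sim_{6w}d\quad\Longrightarrow\quad (a\cdot b)\cdot c\sim_{8w}a\cdot d.
\end{equation}
This applies in particular to $d=b\cdot c$.

Let $\equiv$ be the equivalence relation on $S$ generated by the pairs $(a,a')$ and $(a\cdot b,a'\cdot b)$, where $a\sim_{8w}a'$ and $b\in S$. Clearly $a\equiv a'$ implies $a\sim_{10w}a'$. The relation is preserved by right multiplication by any $c\in S$. For generating pairs of the first kind this holds by definition, and for those of the second kind (\ref{assoc}) gives
\[(a\cdot b)\cdot c\equiv a\cdot(b\cdot c)\equiv a'\cdot(b\cdot c)\equiv(a'\cdot b)\cdot c.\]
So each $b\in S$ defines a map $P_b:[a]\mapsto[a\cdot b]$ of the quotient set. The map $P_o$ is the identity, and $P_cP_b=P_d$ whenever $b*c\sim_{6w}d$.

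For each point $x$ fix a minimizing geodesic $\sigma_x$ from $o$ to $x$. If $\gamma$ is a path from $x$ to $y$ shorter than $w$, then $\sigma_x*\gamma*\bar\sigma_y$ lies in $S$; let $P(\gamma)$ be the corresponding map. On paths shorter than $w$, this assignment respects concatenation and homotopy through such paths, and it sends constant paths to the identity. Subdividing paths and homotopies, we see that it extends to a functor on the fundamental groupoid.

Since $S^n$ is simply connected, $P(\gamma)$ is the identity for every $\gamma\in\Omega^w$. Applying it to $[o]$ we get $\gamma\equiv o$.
\end{proof}

We can now prove the lemma stated in the introduction.

\begin{proof}[Proof of the Sweepout Lemma]
The second item follows from Lemmas \ref{gromov}, \ref{short} and \ref{fill} with $R=10w$.

For the first, consider the Wang sequence of the fibration $\Lambda\to S^n$:
\[H_i(\Omega)\to H_i(\Lambda)\stackrel{I}{\longrightarrow}H_{i-n}(\Omega)\to H_{i-1}(\Omega).\]
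Up to sign, the last map is the graded commutator with $u$ (cf. \cite{CJY}). It kills the even powers of $u$, and its image contains no odd power.

Thus for odd $j$ the class $u^j$ is nonzero in $H_*(\Lambda,k_p)$. It has degree $j(n-1)$ and level at most $jw_p$, so $\alpha_pw_p\geq n-1$.

On the other hand, $u^{2j}=I(X_j)$ for a class $X_j$ of degree $n+2j(n-1)$. The map $I$ is computed by capping with the Thom class of the base point condition in an arbitrarily small ball about $o$, and then conjugating by short geodesics. So it does not increase levels, and Lemma \ref{cop} gives $\lev(X_j)\geq jw_p$. Hence $\alpha_pw_p\leq 2(n-1)$.
\end{proof}

\section{Topological preliminaries}

In this section we construct metrics for which $w_p$ is governed by an Euler class.

\subsection{Degenerate metrics}
Lengths, minimax levels and $w_p$ make sense for any smooth positive semidefinite tensor $g$, and they are monotone in $g$. Let $g_0$ be the round metric. The $g_0$-length is bounded on any given cycle. Hence, as $\ep\to0$, the level of each class for the Riemannian metric $g+\ep^2g_0$ decreases to its level for $g$.

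\subsection{Tubes}\label{tubes}
Let $B\subset S^n-o$ be a closed submanifold, possibly with several components. Suppose that its normal bundle splits as $\nu\oplus\xi$, where $\xi$ is a line bundle or an oriented plane bundle. We identify a neighbourhood of $B$ not containing $o$ with
\[U=\{(x,y)\in\nu\oplus\xi:\ |x|\leq1,\ |y|\leq 1\}.\]
We regard $x$ as a map from $U$ to the unit disc bundle $N$ of $\nu$, on which we fix a metric $g_N$. Embedding $\xi$ isometrically in a trivial bundle, we regard $y$ as a map from $U$ to a Euclidean space.

For small $\eta>0$ set
\begin{align*}
V&=\{|x|<1/4,\ |y|<\eta\},\\
U'&=\{|x|\leq 1/2,\ |y|\leq 1-\eta\},\\
C&=S^n-\{|x|\leq 3/4,\ |y|\leq 1-\eta/2\}.
\end{align*}
Choose a smooth $\phi:S^n\to[0,1]$ equal to $1$ on $U'$ and to $0$ on $C$. For $A>0$, the {\it tube metric} is
\[g=\phi^2\left(A^2\,x^*g_N+|dy|^2\right).\]

Paths in $C$ have length zero, and a chord of a fibre of $x:U\to N$ has length at most $2$. Along a path in $U'$ of length less than $T$, the coordinate $x$ moves by less than $T/A$. So if $A$ is large, such a path starting in $V$ can reach $\partial U'$ only where $|y|=1-\eta$, and it needs length at least $1-2\eta$ to do so.

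\subsection{Powers of the Euler class}
Let $e\in H^*(B,k_p)$ be the Euler class of $\xi$. For a line bundle this means that $p=2$ and $e$ is the first Stiefel--Whitney class.

\begin{Proposition}\label{lower}
Suppose that $e^h\neq0$, where $h\geq 1$, and let $T<2h+2$. If $\eta$ is small and then $A$ is large, the tube metric has $w_p\geq T$.
\end{Proposition}

\begin{proof}
Choose $\eta<1/4$ with $(2h+2)(1-3\eta)>T$. Let $F:\Omega^T\times[0,1]\to S^n$ be the evaluation map and let $O=F^{-1}(V)$. We claim that the sum of $h$ copies of $F^*\xi$ has a nowhere vanishing section over $O$.

Given $(\gamma,s)\in O$, let $s^*$ be the first time after $s$ at which $\gamma$ reaches $\partial U'$, and write $y(t)=y(\gamma(t))$. For $t\in[s,s^*]$ put
\[\chi(t)=\big(|y(t)|-1+2\eta\big)_+\cdot\Big(1-\eta-\max_{[s,t]}|y|\Big),\]
and put $\chi(t)=0$ otherwise. Although $s^*$ may jump, the second factor makes $\chi$ continuous in $(\gamma,s,t)$. The open set $J=\{t:\chi(t)>0\}$ contains all times just before $s^*$.

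Let $v(t)$ be the orthogonal projection of $y(t)$ onto the fibre of $\xi$ at $\gamma(s)$. For large $A$ we have $|v|\geq 1-3\eta$ on $J$. Our section is given by the moments
\[\int_J t^j\chi(t)v(t)\,dt,\qquad j=0,\dots,h-1.\]

Suppose they all vanish. For almost every unit vector $a$ of the fibre, the function $\langle v,a\rangle$ is not identically zero on $J$. It is orthogonal to all polynomials of degree less than $h$ for the measure $\chi\,dt$, so it changes sign at least $h$ times on $J$.

Given a finite subset of $J$, let $\theta_i\in[0,\pi]$ be the angles between consecutive values of $v$. The average over $a$ of the number of sign changes on this subset is $\sum\theta_i/\pi$. Letting the subsets increase to a dense subset of $J$, we get $\sup\sum\theta_i\geq\pi h$. Two vectors of norm at least $1-3\eta$ which make an angle $\theta$ are at distance at least
\[2(1-3\eta)\sin(\theta/2)\geq 2(1-3\eta)\theta/\pi.\]
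So $\gamma$ has length at least $2h(1-3\eta)$ between $\inf J$ and $s^*$. It also has length at least $1-3\eta$ on each of $[0,s]$ and $[s,\inf J]$. This contradicts $\ell(\gamma)<T$ and proves the claim.

It follows that $F^*e^h=0$ on $O$. The duality isomorphism $H^{n-j}(V,V-B)\cong H_j(B)$ provides a class $\beta$ such that $\beta\cup e^h\in H^n(V,V-B)$ maps to the generator $\omega$ of $H^n(S^n,o)$. Pulling back and using excision, we find that $F^*\omega$ vanishes in $H^n(\Omega^T\times[0,1],\Omega^T\times\{0,1\})$. So $\Omega^T$ contains no $k_p$-sweepout.
\end{proof}

\subsection{Sweepouts by chords}

\begin{Proposition}\label{upper}
The tube metric has $w_p\leq 2$ in each of the following cases:
\begin{enumerate}
\item $\xi$ is a line bundle, $p\neq 2$, $B$ is $k_p$-acyclic and $n\geq\dim B+3$;
\item $\xi$ is an oriented plane bundle, $e=0$ in $H^2(B,k_p)$ and $n\geq 2\dim B+3$.
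\end{enumerate}
\end{Proposition}

\begin{proof}
Homology has coefficients in $k_p$. Let $S\to N$ be the unit sphere bundle of $\xi$. We first define a manifold $Z$ of chords, each parametrized by $s\in[-1,1]$.

In the first case, let $Z=S$ and associate to $v\in S$ the chord $s\mapsto sv$. The evaluation $Z\times[-1,1]\to U$ is a double covering. We put $\zeta=\frac12[Z,\partial Z]$.

In the second case, let $Z=S\times[0,\pi]$ and associate to $(v,a)$ the chord $s\mapsto(s\sin a)\,v+(\cos a)\,v^\perp$. For fixed $v$ these chords sweep out a fibre with degree $\pm1$. Since $e=0$, the Gysin sequence gives a class in $H_{n-2}(S,\partial S)$ which projects to $[N,\partial N]$. Let $\zeta$ be its product with $[0,\pi]$.

In both cases $\zeta\in H_{n-1}(Z,\partial Z)$ and, with suitable orientations, evaluation sends $\zeta\times[-1,1]$ to the image of $[S^n]$ in $H_n(S^n,C)$. All chords have their ends in $C$, and those in $\partial Z$ lie entirely in $C$. By general position $C$ is $q$-connected, where $q=n-\dim B-2$.

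Next we join the ends to $o$ inside $C$. Let $Z'\to Z$ be the fibration whose fibre consists of the pairs of paths in $C$ from $o$ to the two ends of the chord. In the first case $C$ is simply connected, and it is acyclic by Alexander duality. So $\Omega(C)$ is acyclic, and so is the fibre. In the second case $Z$ has the homotopy type of a complex of dimension $\dim B+1\leq q$, so the fibration has a section.

Either way $\zeta$ lifts to a relative class of $Z'$. We obtain an $(n-1)$-chain $z$ of based loops of length at most $2$, with $\partial z$ in $\Omega(C)$.

Finally, $\partial z$ bounds in $\Omega(C)$. This is clear in the first case. In the second, the homology suspension $H_{n-2}(\Omega(C))\to H_{n-1}(C)$ is injective because $n-1\leq 2q$. It sends $[\partial z]$ to the boundary of the image of $[S^n]$ in $H_n(S^n,C)$, which is zero.

So we can close up $z$ by loops of length zero. The resulting cycle sweeps out a class with nonzero image in $H_n(S^n,C)$, and thus gives a $k_p$-sweepout.
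\end{proof}

\section{Proof of Theorems A and B}

\begin{proof}[Proof of Theorem A]
Embed $B=\R P^2$ in $S^n-o$. The normal bundle has rank at least $3$, so it contains the tautological line bundle $\xi$, for which $e^2\neq0$. Moreover $B$ is rationally acyclic. By Propositions \ref{lower} and \ref{upper}, a suitable tube metric $g$ has $w_2\geq5$ and $w_0\leq2$.

For small $\ep$, the Riemannian metric $g+\ep^2g_0$ has $w_2\geq 5$ and $w_0<5/2$. The Sweepout Lemma gives
\[\alpha_2\leq\frac{2(n-1)}{5}<\alpha_0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem B]
We may assume $r\geq2$. Let $h=\lfloor (n-5)/4\rfloor$, so that $(2h+2)/4\geq(n-4)/8$. Scaling a metric multiplies all the $\alpha_p$ by the same factor. We may therefore assume that, for some $T<2h+2$ and $\delta>0$,
\[\frac{2(n-1)}{T}\leq a_i\leq\frac{n-1}{2+\delta}\qquad\mbox{for all } i.\]

If $p_i$ is prime, let $B_i$ be the lens space $S^{2h+1}/\Z_{p_i}$, and let $\xi_i$ be a plane bundle whose Euler class generates $H^2(B_i,\Z)\cong\Z_{p_i}$. If $p_i=0$, let $B_i=\C P^h$, and let the Euler class of $\xi_i$ be $\prod_{j\neq i}p_j$ times a generator. In both cases the Euler class $e_i$ satisfies
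\[e_i^h\neq0\ \mbox{ over } k_{p_i},\qquad e_i=0\ \mbox{ over } k_{p_j}\mbox{ for } j\neq i.\]

We have $n\geq 4h+5\geq 2\dim B_i+3$. So the $B_i$ can be embedded disjointly in $S^n-o$, and the normal bundle of $B_i$ contains $\xi_i$. Let $g_i$ be the tube metrics on disjoint tubes, with common values of $\eta$ and $A$ chosen as in Proposition \ref{lower}. That proposition, and Proposition \ref{upper} applied to $\bigcup_{j\neq i}B_j$, give
\[w_{p_i}(g_i)\geq T,\qquad w_{p_i}\Big(\sum_{j\neq i}g_j\Big)\leq 2.\]

For $t\in[0,1]^r$ consider the Riemannian metric
\[g(t)=\ep^2g_0+\sum_{i=1}^r t_ig_i.\]
If $\ep$ is small, monotonicity shows that $w_{p_i}\leq2+\delta$ on the face $t_i=0$ and $w_{p_i}\geq T$ on the face $t_i=1$. By the Sweepout Lemma, the continuous function $\alpha_{p_i}(g(t))-a_i$ is nonnegative on the first face and nonpositive on the second. By the Poincar\'e--Miranda theorem, these $r$ functions have a common zero.
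\end{proof}

\section{Proof of Theorem C}

An integral $(n-1)$-cycle of free loops represents $mX$ exactly when it sweeps out $S^n$ with degree $m$. If $m\neq0$, then $\lev(mX)>0$ for every Riemannian metric, because very short loops retract onto the constant ones.

A chain whose boundary consists of constant loops can be closed up by constant loops, and these do not contribute to the degree at a generic point. As before, it suffices to work with degenerate metrics.

\subsection{Dimension three}
Let $B\subset S^3$ be an unknotted circle, and split its normal bundle into two nontrivial line bundles $\nu$ and $\xi$. Then $N$ is a M\"obius band, $C$ is an open solid torus, and $U$ is a bundle of squares $[-1,1]^2$ with monodromy $-1$. Given $T<4$, take the tube metric with $4(1-2\eta)>T$ and $A$ large. The first item of Theorem C follows from:

\begin{Proposition}
For this metric, $\lev(2X)\leq2$ and $\lev(X)\geq T$.
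\end{Proposition}

\begin{proof}
Trivialize $U$ over the connected double cover $\widetilde B$ of $B$. For $a\in[-1,1]$ and $t\in\widetilde B$, let $\gamma_{a,t}$ be the boundary of the rectangle $[-1,a]\times[-1,1]$ over $t$. Three of its sides lie in $C$, so its length is at most $2$. This annulus of loops covers a generic point of $V$ twice with the same sign.

Both boundary circles of the annulus consist of loops in $C$. Each component of the free loop space of $C$ is homotopy equivalent to $C$ by evaluation. So the circle $a=-1$ is homologous in that space to a circle of constant loops.

Fix $t_0$. Since $\gamma_{1,t_0}$ generates $\pi_1(C)$, the circle $a=1$ is homologous to a multiple of the circle obtained by rotating the parameter of $\gamma_{1,t_0}$. Rotating all the loops $\gamma_{a,t_0}$ gives a homology from the latter circle to a circle of loops which are contractible in $C$, and hence to constants. These additional chains have length at most $2$ and miss a generic point of $V$. Therefore $\lev(2X)\leq 2$.

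Now let $Z$ be a closed surface and let $F:Z\times S^1\to S^3$ be a family of loops shorter than $T$. We may assume that $F$ is smooth, and we must show that its degree is even.

Let $O=F^{-1}(V)$ and let $Z'$ be its projection to $Z$. A loop shorter than $T$ cannot travel between $V$ and $\partial U'$ four times. So all its visits to $V$ occur on a single arc inside $U'$, on which $x$ moves by less than $4/A$. Using a partition of unity, choose a smooth $b:Z'\to N$ such that the distance from $b(z)$ to $x(F(z,s))$ is at most a constant times $1/A$ for all $(z,s)\in O$.

Sliding along short geodesics of $N$ while keeping $y$ parallel, we deform $F|_O$ to a map $F'(z,s)=(b(z),y(z,s))$. Throughout the deformation, the preimage of a small neighbourhood of $B$ stays in a compact subset of $O$. So the degree of $F$ has the parity of the number of preimages under $F'$ of a generic point $(x_0,y_0)$ near $B$.

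Let $N'\subset N$ be the open band $|x|<1/8$. If $b(z)\in N'$, the arcs of the loop $F(z,\cdot)$ inside $V$ can end only where $|y|=\eta$. So the net number of times that they cross from one side of $N$ to the other is defined, and it is locally constant in $z$ once the sides are labelled locally. Let $Z_1\subset b^{-1}(N')$ be the set where this number is odd. Then the degree of $F$ has the parity of the number of points of $b^{-1}(x_0)\cap Z_1$.

The map $b:Z_1\to N'$ is proper, since all the loops in $Z_1$ meet a fixed compact subset of $V$. On $Z_1$ the direction of net crossing orients $b^*\xi$. Hence $b$ lifts to the connected double cover of $N'$, and its degree modulo $2$ is zero.
\end{proof}

\subsection{Dimension at least four}
Here we collapse the orbits of a local circle action, in the manner of J. Cheeger and Gromov \cite{CG}. Let $D$ be the unit ball of $\R^{n-1}$ and let $\iota$ change the signs of the first two coordinates. The quotient
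\[U=(D\times\R)\big/\big((x,t)\sim(\iota x,t+1)\big)\]
is diffeomorphic to $D\times S^1$. We identify it with a tube around a great circle of $S^n$.

Let $C=S^n-\{|x|\leq7/8\}$, which has the homotopy type of $S^{n-2}$. Put $g=\phi^2|dx|^2$, where $\phi=1$ for $|x|\leq3/4$ and $\phi=0$ on $C$. The second item of Theorem C follows from:

\begin{Proposition}
For this metric, $\lev(4X)=0$ and $\lev(X)\geq1/10$.
\end{Proposition}

\begin{proof}
The flow $\psi_s(x,t)=(x,t+s)$ has period $2$, and its orbits have length zero. The loops $s\mapsto\psi_{2s}(x,0)$, $x\in D$, form a chain which sweeps out $U$ with degree $2$. Its boundary lies in the free loop space $\Lambda(C)$.

By the Wang sequence, $H_{n-2}(\Lambda(C),C;\Z)$ is zero for $n\geq5$ and is $\Z_2$ for $n=4$. So twice our chain can be closed up by loops in $C$ and constant loops. Thus $\lev(4X)=0$.

Now let $F:L\times S^1\to S^n$ be a family of loops shorter than $1/10$, where $L$ is a finite complex with a given integral $(n-1)$-cycle. The loops which start in $\{|x|<1/2\}$ remain in $U$. Their parameters form disjoint open sets $L_j\subset L$, according to the winding number $j$ in $U$.

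The preimage of the connected set $Q=\{|x|\leq1/4\}$ is a compact subset of $\bigcup_jL_j\times S^1$. So the degree of $F$ is the sum of the degrees $d_j$ over $Q$ of its restrictions to $L_j\times S^1$.

A loop in $L_j$ lifts to a path from $(x,t)$ to $(\iota^jx,t+j)$ whose first component stays within $1/10$ of $x$. If $j$ is odd, then $|\iota x-x|<1/10$, so the loop stays within $1/5$ of the fixed subspace of $\iota$. These loops do not cover $Q$, and $d_j=0$.

If $j$ is even, linear interpolation of the lifts deforms $F$ on $L_j\times S^1$ to
\[(z,s)\mapsto\psi_{js}F(z,0),\]
and the preimage of $Q$ stays in a compact set. The group $H_{n-1}(U,U-Q;\Z)$ is generated by $D\times\{0\}$, which sweeps out $U$ with degree $\pm j$ under $\psi_{js}$. Hence $d_j$ is a multiple of $j$.

So the degree of $F$ is even, and $\lev(X)\geq 1/10$.
\end{proof}

\end{document}
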